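\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Extremal domains for the Monge--Amp\`ere operator]{Extremal convex domains for the Monge--Amp\`ere eigenvalue and Sobolev constants in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le conjectured that simplices minimize the Monge--Amp\`ere eigenvalue among convex domains of a given volume, and that cubes do so among centrally symmetric ones. We study this question in all dimensions for the Sobolev constants attached to the equations $\det D^2u=M|u|^p$, the eigenvalue being the case $p=n$. For all large $p$, simplices are the only minimizers, and every centrally symmetric minimizer is a Hanner polytope, in fact a parallelepiped when $n=3$. For every $p\geq0$, the simplex and the cube are strict local minimizers in their respective classes. We also bound these constants from both sides by the volume product, with equality for ellipsoids. The global statement for $p=n\geq3$ remains open.
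\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Motivations}
Let $\Omega\subset\R^n$ $(n\geq2)$ be a bounded convex domain and let $p\geq0$. This paper concerns the way in which the shape of $\Omega$ controls the nonzero convex solutions of
\begin{equation}\label{eq}
\det D^2u=M|u|^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega .
\end{equation}
Let $\cC(\Omega)$ be the set of nonzero convex functions $u\in C(\overline\Omega)$ that vanish on $\p\Omega$. For such a function, let $\mu_u$ be its Monge--Amp\`ere measure and let $I[u]=\int_\Omega|u|\,d\mu_u$ be its energy. The best constant in the Monge--Amp\`ere Sobolev inequality on $\Omega$ is
\begin{equation}\label{lam}
\lambda_p[\Omega]=\inf_{u\in\cC(\Omega)}\frac{I[u]}{\|u\|_{L^{p+1}(\Omega)}^{n+1}}.
\end{equation}
For a suitable $M>0$, problem \eqref{eq} has a solution $u\in\cC(\Omega)\cap C^\infty(\Omega)$, and $u$ is unique up to a positive factor. For $p=0$ this is classical. For $p>0$ see \cite[Theorems 1.1 and 4.2, Proposition 2.8]{Le1}, and see \cite{Zh} for uniqueness when $p>n$. The solution attains the infimum in \eqref{lam}, so $M\|u\|_{L^{p+1}(\Omega)}^{p-n}=\lambda_p[\Omega]$. The number $\lambda[\Omega]:=\lambda_n[\Omega]$ is the Monge--Amp\`ere eigenvalue, studied by Lions \cite{Ln} and Tso \cite{T2} on smooth uniformly convex domains and by Le \cite{Le1} in general.

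\medskip
Le \cite{Le2} showed that the solutions of \eqref{eq} are Lipschitz on every bounded convex domain precisely when $p>n-2$. The size of the solution enters that work through two-sided bounds in terms of $|\Omega|$ with unspecified constants. To find the best such constants, one has to extremize the affine invariant
\[
\Lambda_p[\Omega]=|\Omega|^{\theta}\lambda_p[\Omega],\qquad \theta=1+\frac{n+1}{p+1}.
\]
For the eigenvalue, $\theta=2$, and the following is known.

\begin{enumerate}
\item[$\bullet$] Ellipsoids maximize $\Lambda_n$. This is due to Brandolini, Nitsch and Trombetti \cite{BNT} for smooth domains and to Le \cite{Le1} in general.
\item[$\bullet$] The minimum of $\Lambda_n$ is attained. Le \cite[Conjecture 1.5]{Le1} conjectured that it is attained by the simplex $\Delta$, and that the cube $Q$ is minimal among centrally symmetric domains.
\item[$\bullet$] Gu \cite{Gu} proved both statements for $n=2$, by removing the vertices of a polygon one at a time.
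\end{enumerate}

These questions are related to the volume product
\[
\cP(\Omega)=|\Omega|\min_{z\in\Omega}|(\Omega-z)^\circ|,
\]
where $^\circ$ denotes the polar. The Blaschke--Santal\'o inequality \cite{MP} says that $\cP(\Omega)\leq\omega_n^2$, with equality only for ellipsoids. Here $\omega_n$ is the volume of the unit ball $B_1$. Mahler's conjectures identify the minimizers of $\cP$ as the simplices and, in the symmetric class, the Hanner polytopes. These are the polytopes obtained from $[-1,1]$ by taking products and polars repeatedly. The conjectures are classical for $n=2$. They were proved for $n=3$ in \cite{IS,CLXX}, and in all dimensions in the recent preprints \cite{O1,O2}.

\subsection{Main results}
We measure the distance between two domains by the Banach--Mazur quantity
\[
\delta(\Omega,P)=\inf\{t>0:\ A\Omega\subset P\subset z+(1+t)A\Omega\text{ for some affine map }A\text{ and some }z\in\R^n\}.
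\]
Our first theorem determines the minimizers of $\Lambda_p$ when the exponent is large.

\begin{thm}[Extremal domains for large exponents]\label{large}
For each $n\geq2$ there are $p_0(n),c(n)>0$ such that the following hold for all $p\geq p_0$ and all bounded convex domains $\Omega\subset\R^n$.
\begin{enumerate}
\item[(i)] Simplices are the only minimizers of $\Lambda_p$, and
\[
\Lambda_p[\Omega]\geq\big(1+c\,\delta(\Omega,\Delta)\big)\Lambda_p[\Delta].
\]
\item[(ii)] If $\Omega$ is centrally symmetric, then $\Lambda_p[\Omega]\geq\big(1+c\,\delta(\Omega,H)\big)\Lambda_p[H]$ for some Hanner polytope $H$. Thus every minimizer in the symmetric class is an affine image of a Hanner polytope.
\item[(iii)] If $n=3$ and $\Omega$ is centrally symmetric, then $\Lambda_p[\Omega]\geq\Lambda_p[Q]$, with equality only for parallelepipeds.
\end{enumerate}
\end{thm}

Part (iii) has no counterpart for the volume product, which takes the same value on the cube and on the octahedron.

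\medskip
The next theorem holds for every exponent. With $p=n$, it proves the local form of both of Le's conjectures in all dimensions.

\begin{thm}[Strict local minimality of the simplex and the cube]\label{local}
Let $n\geq2$ and $p\geq0$. There are $\delta_0(n,p),c(n,p)>0$ with the following property. Let $\Omega\subset\R^n$ be a bounded convex domain. Let $P=\Delta$, or let $P=Q$ and assume that $\Omega$ is centrally symmetric. If $\delta(\Omega,P)\leq\delta_0$, then
\[
\Lambda_p[\Omega]\geq\big(1+c\,\delta(\Omega,P)\big)\Lambda_p[P].
\]
\end{thm}

The linear rate is optimal. Indeed, $\lambda_p$ decreases under inclusion, so $\Lambda_p[\Omega]\leq(1+\delta(\Omega,P))^{n\theta}\Lambda_p[P]$.

\medskip
Our third theorem applies to all domains and all exponents.

\begin{thm}[Sharp comparison with the volume product]\label{comp}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $p\geq0$. Then
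\begin{equation}\label{two}
\Big(\frac{\cP(\Omega)}{\omega_n^2}\Big)^{\theta}\leq\frac{\Lambda_p[\Omega]}{\Lambda_p[B_1]}\leq\frac{\cP(\Omega)}{\omega_n^2}.
\end{equation}
Equality holds in the first inequality if and only if $\Omega$ is an ellipsoid.
\end{thm}

The new part is the lower bound. It says that ellipsoids \emph{minimize} $\lambda_p$ when the volume of the polar with respect to the Santal\'o point is prescribed. The upper bound comes from a computation of Berman and Berndtsson \cite{BB}; see \cite{YYJ} for a related use of the Santal\'o point.

\begin{cor}\label{cor}
Let $\Omega\subset\R^n$ be a bounded convex domain.
\begin{enumerate}
\item[(i)] If $0\in\Omega$, then $\lambda[\Omega]\lambda[\Omega^\circ]\leq\lambda[B_1]^2$.
\item[(ii)] If $|\Omega|=|\Delta|$, then $\lambda[\Omega]^{1/n}\geq\frac{e}{2\pi}\lambda[\Delta]^{1/n}$. If $\Omega$ is centrally symmetric and $|\Omega|=|Q|$, then $\lambda[\Omega]^{1/n}\geq\frac2\pi\lambda[Q]^{1/n}$.
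\end{enumerate}
\end{cor}

These results fall short of Le's conjectures for $p=n\geq3$. For that exponent we obtain the conjectures only locally, or globally up to the absolute factors in Corollary \ref{cor}(ii). The threshold $p_0$ is not explicit, and for $n\geq4$ we do not single out the cube among the Hanner polytopes. Theorem \ref{large} and Corollary \ref{cor}(ii) use the solution of Mahler's conjectures. The other results do not.

\subsection{On the proofs}
Let $u$ solve \eqref{eq} on a model domain $P$. Proposition \ref{mink} bounds $\lambda_p[\Omega]$ from below by the integral of the support function of $\Omega$ over the gradient image $Du(P)$. It is a tangent form of the Brunn--Minkowski inequality for the eigenvalue \cite{Sal,Le1}. We prove it by combining Zhou's formula for the energy \cite{Zh} with the mass transport method of \cite{CNV}. This avoids differentiating $\lambda_p$ at a nonsmooth domain.

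\medskip
For Theorem \ref{local}, we inscribe an affine image of $\Omega$ of maximal volume in $P$, and compare the loss of volume with the loss in the support function. This follows the strategy used for the volume product in \cite{NPRZ,KR}. The solution on $P$ is not explicit. However, its symmetries give enough information to beat the loss of volume by a factor close to $(n-1)/n$.

\medskip
For Theorem \ref{comp}, we replace each sublevel set of a convex function by the ball with the same polar volume. This is an affine invariant version of the symmetrization of Talenti \cite{Ta} and Tso \cite{T1}, which preserves the mean width. Theorem \ref{large} then follows from Theorem \ref{comp} for domains far from the model polytopes, and from Proposition \ref{mink} for domains close to them. Part (iii) needs in addition the first correction to $\Lambda_p$ as $p\to\infty$.

\medskip
We write $q=p+1$, $\|\cdot\|_q$ for the $L^q$ norm, and $\fint$ for an average. The support function of $\Omega$ is $h_\Omega$, its polar is $\Omega^\circ=\{h_\Omega<1\}$, and its gauge is $\|\cdot\|_\Omega$. We identify a domain with its closure when this causes no confusion. For $u\in\cC(\Omega)$, we set $u^*(y)=\max_{\overline\Omega}(x\cdot y-u(x))$. Note that $\lambda_p[A\Omega]=|\det A|^{-\theta}\lambda_p[\Omega]$ for every invertible affine map $A$.

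\medskip
Section \ref{s2} contains the Minkowski-type inequality. Theorem \ref{comp} and Corollary \ref{cor} are proved in Section \ref{s3}, Theorem \ref{local} in Section \ref{s4}, and Theorem \ref{large} in Section \ref{s5}.

\section{A Minkowski-type inequality for degenerate Monge--Amp\`ere equations}\label{s2}

For $w\in\cC(\Omega)$ we have $w^*\geq h_\Omega$. By \cite[Lemma 2.2]{Zh} (see also \cite[Section 2]{Gu}),
\begin{equation}\label{energy}
I[w]=(n+1)\int_{\R^n}(w^*-h_\Omega)\,dy\in(0,\infty].
\end{equation}
We also use the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{V}. Let $f,g$ be probability densities with finite second moments. Then the gradient $T$ of some convex function pushes $f\,dx$ forward to $g\,dx$. Moreover, $f=g(T)\det DT$ almost everywhere on $\{f>0\}$. Here $DT\geq0$ is the absolutely continuous part of the derivative, so $\tr DT\leq\operatorname{div}T$ as measures.

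\begin{prop}[Minkowski-type inequality]\label{mink}
Let $p\geq0$, let $u\in\cC(P)$ solve \eqref{eq} on a bounded convex domain $P$, and let $G=Du(P)$. Then $u$ attains $\lambda_p[P]$, and
\begin{equation}\label{poh}
\int_Gy\,dy=0,\qquad \int_Gh_P\,dy=\frac{n\theta}{n+1}I[u].
\end{equation}
For every bounded convex domain $\Omega$,
\begin{equation}\label{key}
\frac{\Lambda_p[\Omega]}{\Lambda_p[P]}\geq\Big(\frac{|\Omega|}{|P|\,W(\Omega)^n}\Big)^{\theta},\qquad\text{where } W(\Omega)=\frac{\int_Gh_\Omega\,dy}{\int_Gh_P\,dy}.
\end{equation}
\end{prop}

\begin{proof}
Since $D^2u>0$, the map $Du$ is a diffeomorphism from $P$ onto $G$. It pushes $M|u|^p\,dx$ forward to Lebesgue measure on $G$. Since $u$ is bounded and convex, $Du\in L^1(P)$. We may therefore integrate $D|u|^q=-q|u|^pDu$ by parts against bounded fields, by using the compactly supported Lipschitz functions $(|u|^q-\e)_+$ and letting $\e\to0$. Put $m=\int_P|u|^q\,dx$, so that $I[u]=Mm$. The constant fields and the field $x$ give $\int_Gy\,dy=0$ and
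\begin{equation}\label{ustar}
\int_Gu^*\,dy=M\int_P(x\cdot Du+|u|)|u|^p\,dx=\frac{n+q}{q}Mm .
\end{equation}
If $y\notin G$, the maximum defining $u^*(y)$ is attained on $\p P$, so $u^*(y)=h_P(y)$. Hence \eqref{energy} becomes
\begin{equation}\label{onG}
I[u]=(n+1)\int_G(u^*-h_P)\,dy .
\end{equation}
Together with \eqref{ustar}, this proves \eqref{poh}. In particular, $W(\Omega)$ is translation invariant and positive.

Both sides of \eqref{key} are invariant under dilations of $\Omega$, so we assume $W(\Omega)=1$. Let $w\in\cC(\Omega)$ be normalized by $\int_\Omega|w|^q\,dx=m$. Let $T$ be the Brenier map from $|u|^q\,dx$ to $|w|^q\,dx$, and let $J=\det DT$. Then $T$ is bounded, and almost everywhere in $P$,
\[
w^*(Du)\geq T\cdot Du+|w(T)|=T\cdot Du+|u|J^{-1/q}.
\]
Integration by parts gives
\[
\int_P|u|^p\,T\cdot Du\,dx\geq\frac1q\int_P|u|^q\tr DT\,dx\geq\frac nq\int_P|u|^qJ^{1/n}\,dx .
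\]
The inequality of arithmetic and geometric means gives $nJ^{1/n}+qJ^{-1/q}\geq n+q$. Therefore
\[
\int_Gw^*\,dy=M\int_Pw^*(Du)|u|^p\,dx\geq\frac{n+q}qMm=\int_Gu^*\,dy .
\]
Using \eqref{energy}, $W(\Omega)=1$ and \eqref{onG}, we obtain
\[
I[w]\geq(n+1)\int_G(w^*-h_\Omega)\,dy\geq(n+1)\int_G(u^*-h_P)\,dy=I[u].
\]
For $\Omega=P$, this shows that $u$ is a minimizer. In general it shows that $\lambda_p[\Omega]\geq\lambda_p[P]$, which is \eqref{key}.
\end{proof}

If $\Omega\subset P$, then $W(\Omega)\leq1$. So \eqref{key} contains the monotonicity of $\lambda_p$ under inclusion.

\medskip
From now on, the \emph{model polytopes} are a regular simplex and the finitely many Hanner polytopes in $\R^n$, all centered at the origin. Let $P$ be one of them, and normalize $u$ by $\min u=-1$. By uniqueness, $u$ and $G$ are invariant under the orthogonal symmetries of $P$. These fix only the origin, so $u(0)=-1$. If $h_P(y)<1$, then $u^*(y)\geq1>h_P(y)$, and hence $y\in G$. Thus
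\begin{equation}\label{polarG}
P^\circ\subset G .
\end{equation}
For $p>n-2$, the Lipschitz estimate of \cite{Le2} shows that $G$ is also bounded. We will only need the finiteness of $\int_Gh_P$, which holds for all $p\geq0$.

\section{Symmetrization by polar volume and applications}\label{s3}

For a positive continuous function $f$ on the unit sphere, let $[f]=\big(\fint_{S^{n-1}}f^{-n}\big)^{-1/n}$. The reverse Minkowski inequality states that $[f+g]\geq[f]+[g]$. For a convex body $K$, define
\[
R(K)=\max_{z\in\operatorname{int}K}[h_{K-z}].
\]
Then $R$ is increasing under inclusion and concave under Minkowski combinations. Since $|(K-z)^\circ|=\omega_n[h_{K-z}]^{-n}$, we have
\begin{equation}\label{BS}
\frac{|K|}{\omega_nR(K)^n}=\frac{\cP(K)}{\omega_n^2}\leq1,
\end{equation}
with equality only for ellipsoids.

\begin{lem}[Symmetrization by polar volume]\label{sym}
Let $u\in\cC(\Omega)$ and $m=\max|u|$. For $0\leq r<m$, let $K_r=\{u\leq-r\}$ and $R(r)=R(K_r)$. There is a radial function $u^\sharp\in\cC(B_{R(\Omega)})$ with $\max|u^\sharp|=m$ and $\{u^\sharp<-r\}=B_{R(r)}$ for $0\le r<m$. It satisfies
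\[
I[u^\sharp]\leq I[u],\qquad \|u^\sharp\|_q\geq\|u\|_q .
\]
If the second inequality is an equality, then $\Omega$ is an ellipsoid.
\end{lem}

\begin{proof}
Let $h_r=h_{K_r}$ and $0\leq r<r'<m$. Then $h_r>h_{r'}$ on the sphere. Place the origin at the point which realizes $R(K_{r'})$. The reverse Minkowski inequality gives
\begin{equation}\label{drop}
R(r)-R(r')\geq[h_r-h_{r'}]>0 .
\end{equation}
The convexity of $u$ gives $K_{(1-t)r+tr'}\supset(1-t)K_r+tK_{r'}$ for $0\le t\le 1$. So $R(r)$ is concave and strictly decreasing, and hence continuous on $[0,m)$. Thus the function
\[
u^\sharp(x)=-\sup\{r\in[0,m):R(r)\geq|x|\}
\]
belongs to $\cC(B_{R(\Omega)})$ and has the stated sublevel sets. Its slope on the sphere of radius $R(r)$ is $1/|R'(r)|$ whenever $R'(r)$ exists. Consequently,
\begin{equation}\label{rad}
I[u^\sharp]=\int_0^m\mu_{u^\sharp}(\{u^\sharp<-r\})\,dr=\omega_n\int_0^m|R'(r)|^{-n}\,dr .
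\end{equation}

Suppose that $h_r(y)-h_{r'}(y)<r'-r$. Then
\[
\max_{K_r}(x\cdot y-u)\geq h_{r'}(y)+r'>h_r(y)+r=\max_{\p K_r}(x\cdot y-u).
\]
So $y$ is a subgradient of $u$ at some point of $\{u<-r\}$. The set of such $y$ has volume $\omega_n(r'-r)^n[h_r-h_{r'}]^{-n}$. By \eqref{drop},
\[
\mu_u(\{u<-r\})\geq\omega_n\Big(\frac{r'-r}{R(r)-R(r')}\Big)^n .
\]
Let $r'\searrow r$ and integrate in $r$. In view of \eqref{rad}, we get $I[u]\geq I[u^\sharp]$.

By \eqref{BS}, $|K_r|\leq|B_{R(r)}|$, and so $\|u\|_q\leq\|u^\sharp\|_q$. If equality holds, then $K_r$ is an ellipsoid for almost every $r$. Letting $r\to0$ shows that $\Omega$ is an ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Apply Lemma \ref{sym} to a minimizer $u$ in \eqref{lam}. We obtain
\[
\lambda_p[\Omega]\geq\lambda_p[B_{R(\Omega)}]=R(\Omega)^{-n\theta}\lambda_p[B_1],
\]
with strict inequality unless $\Omega$ is an ellipsoid. By the identity in \eqref{BS}, this is the first inequality in \eqref{two}. For ellipsoids, all three terms in \eqref{two} equal $1$.

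For the second inequality, assume $0\in\Omega$. Let $U(x)=g(|x|)$ be the minimizer on $B_1$, which is radial by uniqueness. As in \cite{BB}, put $w(x)=g(\|x\|_\Omega)\in\cC(\Omega)$. Then $w^*=g^*(h_\Omega)$, where $g^*(s)=\max_{0\leq t\leq1}(st-g(t))$. Using \eqref{energy} and integrating over the level sets of $h_\Omega$ and $\|\cdot\|_\Omega$, we find
\[
I[w]=\frac{|\Omega^\circ|}{\omega_n}I[U],\qquad\|w\|_q^q=\frac{|\Omega|}{\omega_n}\|U\|_q^q .
\]
It follows that
\begin{equation}\label{upper}
\Lambda_p[\Omega]\leq\frac{|\Omega||\Omega^\circ|}{\omega_n^2}\,\Lambda_p[B_1].
\end{equation}
Minimizing over the position of the origin completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p=n$, \eqref{upper} reads $\lambda[\Omega]\leq\lambda[B_1]\,|\Omega^\circ|/|\Omega|$. Multiplying this by the same inequality for $\Omega^\circ$ gives (i).

For (ii), let $P=\Delta$ or $P=Q$, as the case may be. Then $\cP(\Omega)\geq\cP(P)$ by Mahler's inequalities (Theorem \ref{mahler}(a) below). Apply the lower bound in \eqref{two} to $\Omega$ and the upper bound to $P$. This gives
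\[
\frac{\Lambda_n[\Omega]}{\Lambda_n[P]}\geq\frac{\cP(P)}{\omega_n^2}.
\]
It remains to observe that $n!\,\omega_n^2\leq(2\pi)^n$, that $n!\,\cP(Q)=4^n$, and that
\[
n!\,\cP(\Delta)=\frac{(n+1)^{n+1}}{n!}=\prod_{k=1}^n\Big(1+\frac1k\Big)^{k+1}\geq e^n. \qedhere
\]
\end{proof}

\section{Strict local minimality}\label{s4}

In this section, $P=\{x:a_i\cdot x\leq1\text{ for all }i\}$ is the regular simplex or the cube. We denote its facets by $F_i$, their centers by $c_i$, and its vertices by $v_j$. We write $i\sim j$ when $v_j\in F_i$. Each vertex lies on exactly $n$ facets, and the symmetries of $P$ act transitively on the pairs $i\sim j$. The normal cones
\[
N_j=\Big\{y=\sum_{i\sim j}s_ia_i:\ s_i\geq0\Big\}
\]
tile $\R^n$. On $N_j$ we have $h_P(y)=y\cdot v_j=\sum_{i\sim j}s_i$.

\begin{proof}[Proof of Theorem \ref{local}]
The constants $c$ and $C$ below depend only on $n$ and $p$.

\medskip
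\noindent{\bf Step 1.} {\it Choice of position.}
Let $K$ have maximal volume among the affine images of $\overline\Omega$ contained in $P$. When $P$ is the cube, we may take $K=-K$, since a symmetric subset of $P$ stays in $P$ when it is centered. We have $|K|\geq(1+\delta(\Omega,P))^{-n}|P|$. So $K$ is close to $P$ in the Hausdorff distance when $\delta_0$ is small. Let $\delta$ be the least number such that
\[
K\subset P\subset(1+\delta)K .
\]
Then $\delta\geq\delta(\Omega,P)$, and $\delta$ is as small as we wish if $\delta_0$ is small. We may assume $\delta>0$.

We claim that $c_i\in K$ for all $i$. If not, there is $y$ with $h_K(y)\leq1<y\cdot c_i$. Replace $a_i$ by $(1-t)a_i+ty$, and in the case of the cube replace $-a_i$ by the opposite vector. For small $t>0$, the new polytope is an affine image of $P$ that contains $K$. The derivative of its volume at $t=0$ is a positive multiple of $-\int_{F_i}(y\cdot x-1)$, which is negative. This contradicts the maximality of $|K|$.

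\medskip
\noindent{\bf Step 2.} {\it A first bound for $W=W(K)$.}
We show that
\begin{equation}\label{W1}
1-W\geq c\,\delta .
\end{equation}
Some vertex $v_j$ has $\|v_j\|_K=1+\delta$. Choose $y_0$ with $h_K(y_0)=1$ and $y_0\cdot v_j=1+\delta$. Since $h_P\leq(1+\delta)h_K$, we have $h_P(y_0)=y_0\cdot v_j$, that is, $y_0\in N_j$. Consider the points
\[
y=\frac{y_0}{2(1+\delta)}+y',\qquad y'\in N_j\cap\tfrac12P^\circ .
\]
They lie in $P^\circ$, hence in $G$ by \eqref{polarG}, and they fill a set of volume $2^{-n}|N_j\cap P^\circ|$. On $N_j$, the function $h_P$ is linear, while $h_K$ is sublinear and $h_K\leq h_P$. Thus $h_P(y)-h_K(y)\geq\delta/(2+2\delta)$ at these points. Since $h_P-h_K\geq0$ everywhere, \eqref{W1} follows.

\medskip
\noindent{\bf Step 3.} {\it A second bound for $W$.}
Define the corners of $K$ and their depths by
\[
K_j=\{x\in K:\ a_i\cdot x\geq1-\sqrt\delta\text{ for all }i\sim j\},\qquad m_{ij}=\min_{x\in K_j}(1-a_i\cdot x)\quad(i\sim j).
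\]
Since $v_j/(1+\delta)\in K_j$, we have $0\leq m_{ij}\leq\delta$. Let $\bar m$ be the average of the $m_{ij}$ over all pairs $i\sim j$. We show that, for small $\delta$,
\begin{equation}\label{W2}
1-W\geq\Big(1-\frac1{2n}\Big)\bar m .
\end{equation}
Let $N_j'=\{y\in N_j:\ s_i\geq\sqrt\delta\,h_P(y)\text{ for all }i\sim j\}$. For $0\neq y\in N_j'$, pick $x\in K$ with $y\cdot x=h_K(y)$. Then
\[
\sum_{i\sim j}s_i(1-a_i\cdot x)=h_P(y)-h_K(y)\leq\delta\,h_P(y),
\]
and every term on the left is nonnegative. It follows that $x\in K_j$. Therefore $h_P-h_K\geq\sum_{i\sim j}s_im_{ij}$ on $N_j'$. By the symmetry of $G$, the integral $\int_{G\cap N_j'}s_i\,dy$ is the same for all pairs $i\sim j$. Hence
\[
\int_G(h_P-h_K)\,dy\geq\bar m\int_{G\cap\bigcup_jN_j'}h_P\,dy .
\]
As $\delta\to0$, the last integral tends to $\int_Gh_P\,dy<\infty$. This proves \eqref{W2}.

\medskip
\noindent{\bf Step 4.} {\it The loss of volume.}
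We show that
\begin{equation}\label{vol}
1-\frac{|K|}{|P|}\leq(n-1)\bar m+C\delta^{3/2}.
\end{equation}
The function $\gamma=\|\cdot\|_K-1$ is convex. It satisfies $0\leq\gamma\leq\delta$ on each $F_i$, and $\gamma(c_i)=0$ by Step 1. The cones from the origin over the facets of $P$ have equal volumes. So, averaging over $i$,
\begin{equation}\label{cone}
\frac{|K|}{|P|}=\operatorname*{avg}_i\fint_{F_i}(1+\gamma)^{-n}\geq1-n\operatorname*{avg}_i\fint_{F_i}\gamma .
\end{equation}

Let $x_{ij}\in K_j$ realize $m_{ij}$, and let $z_{ij}=x_{ij}/(1-m_{ij})$. The point $z_{ij}$ lies in the hyperplane of $F_i$, and
\[
|z_{ij}-v_j|\leq C\sqrt\delta,\qquad\gamma(z_{ij})\leq m_{ij}+C\delta^2 .
\]
Let $\eta=C'\sqrt\delta$ and $F_i'=c_i+(1-\eta)(F_i-c_i)$. The vertices of $F_i'$ are
\[
v_{ij}'=(1-\eta)z_{ij}+\eta\zeta_{ij},\qquad\text{where }\zeta_{ij}=c_i+\frac{1-\eta}{\eta}(v_j-z_{ij}).
\]
If $C'$ is large, then $\zeta_{ij}\in F_i$. The convexity of $\gamma$ then gives $\gamma(v_{ij}')\leq m_{ij}+C\delta^{3/2}$.

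Write a uniformly distributed point of $F_i'$ as $c_i+t(b-c_i)$, with $b\in\p F_i'$ and $t\in[0,1]$. Then $t$ is independent of $b$ and has mean $(n-1)/n$. Since $\gamma(c_i)=0$, the value of $\gamma$ at this point is at most $t\gamma(b)$. Next, write $b$ as a convex combination of the vertices of $F_i'$ and average over the symmetries of $F_i'$, which are transitive on the vertices. This shows that the mean of $\gamma(b)$ is at most the average of the $\gamma(v_{ij}')$. Consequently,
\[
\fint_{F_i}\gamma\leq\fint_{F_i'}\gamma+(n-1)\eta\delta\leq\frac{n-1}{n}\operatorname*{avg}_{j\sim i}m_{ij}+C\delta^{3/2}.
\]
Inserting this in \eqref{cone} gives \eqref{vol}.

\medskip
\noindent{\bf Step 5.} {\it Conclusion.}
Since $n-1\leq(n-\frac12)(1-\frac1{2n})$, inequalities \eqref{W2} and \eqref{vol} imply
\[
\log\frac{|K|}{|P|}\geq-\Big(n-\frac12\Big)(1-W)-C\delta^{3/2}.
\]
Also $-n\log W\geq n(1-W)$. By \eqref{key} and \eqref{W1}, for small $\delta$,
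\[
\frac1\theta\log\frac{\Lambda_p[\Omega]}{\Lambda_p[P]}\geq\frac12(1-W)-C\delta^{3/2}\geq c\,\delta\geq c\,\delta(\Omega,P). \qedhere
\]
\end{proof}

\section{Large exponents}\label{s5}

We use the following results on the volume product. Part (a) is due to \cite{O1,O2}, and to \cite{CLXX,IS} for $n=3$. Part (b) is due to Kim and Reisner \cite{KR} for the simplex and to Kim \cite{Kim} for Hanner polytopes.

\begin{thm}[Minimizers of the volume product]\label{mahler}
Let $\Omega\subset\R^n$ be a bounded convex domain. Either let $P=\Delta$, or assume that $\Omega$ is centrally symmetric and let $P$ be a Hanner polytope that minimizes $\delta(\Omega,P)$. Put $\delta=\delta(\Omega,P)$.
\begin{enumerate}
\item[(a)] We have $\cP(\Omega)\geq\cP(P)$, with equality only if $\delta=0$. All Hanner polytopes have volume product $4^n/n!$.
\item[(b)] If $\delta$ is smaller than a dimensional constant, then $\cP(\Omega)\geq\cP(P)+c(n)\delta$.
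\end{enumerate}
\end{thm}

The affine classes of convex bodies form a compact space on which $\cP$ is continuous. Hence (a) and (b) together give a constant $c_0(n)>0$ such that, for all such $\Omega$,
\begin{equation}\label{stab}
\cP(\Omega)\geq(1+c_0\delta)\,\cP(P).
\end{equation}

\begin{proof}[Proof of Theorem \ref{large}(i) and (ii)]
Let $P$ and $\delta$ be as in Theorem \ref{mahler}. Let $u$, $G$ and $W$ be associated with the model polytope $P$ as in Section \ref{s2}. All constants here depend only on $n$. We prove that
\begin{equation}\label{goal}
\Lambda_p[\Omega]\geq\Big(1+\frac{c_0\delta}2\Big)\Lambda_p[P]\qquad\text{for }p\geq p_0(n).
\end{equation}

\noindent{\bf Step 1.} We show that
\[
\sigma_p:=\frac{\int_{P^\circ}h_P\,dy}{\int_Gh_P\,dy}\longrightarrow1\qquad\text{as }p\to\infty .
\]
By \eqref{polarG}, $\sigma_p\leq1$. The cone $\chi=\|\cdot\|_P-1$ has $I[\chi]=|P^\circ|$. Since $u$ is a minimizer and $|u|\leq1$,
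\[
I[u]\leq|P^\circ|\big(|P|^{1/q}/\|\chi\|_q\big)^{n+1}=|P^\circ|(1+o(1)).
\]
Now use \eqref{poh}, the limit $\theta\to1$, and $\int_{P^\circ}h_P\,dy=\frac n{n+1}|P^\circ|$.

\medskip
\noindent{\bf Step 2.} We prove \eqref{goal} when $\delta\leq\delta_1$, where $\delta_1(n)$ is small. Choose an affine image $K$ of $\Omega$ with $K\subset P\subset z+(1+\delta)K$. Then $P\subset z+(1+\delta)P$, which forces $|z|\leq C\delta$. Hence
\[
0\leq f:=1-\frac{h_K}{h_P}\leq C\delta .
\]
The function $f$ is homogeneous of degree zero. Let $\bar f=\fint_{P^\circ}f\,dy$. By polar coordinates and \eqref{polarG},
\[
1-W(K)\geq\frac{\int_{P^\circ}f\,h_P\,dy}{\int_Gh_P\,dy}=\sigma_p\bar f,\qquad
\frac{|K^\circ|}{|P^\circ|}=\fint_{P^\circ}(1-f)^{-n}\,dy\leq1+n\bar f+C\delta^2 .
\]
We have $|K||K^\circ|\geq\cP(\Omega)$ and $|P||P^\circ|=\cP(P)$. Thus \eqref{key} and \eqref{stab} give
\begin{align*}
\frac1\theta\log\frac{\Lambda_p[\Omega]}{\Lambda_p[P]}
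&\geq\log\frac{|K|}{|P|}+n\sigma_p\bar f\\
&\geq\log\frac{|K||K^\circ|}{|P||P^\circ|}-C\delta^2-C(1-\sigma_p)\delta\\
&\geq c_0\delta-C\delta^2-C(1-\sigma_p)\delta .
\end{align*}
Fix $\delta_1$ small, and then take $p$ large. By Step 1, the last expression is at least $c_0\delta/2$. Since $\theta\geq1$, \eqref{goal} follows.

\medskip
\noindent{\bf Step 3.} Let $\delta>\delta_1$. By Theorem \ref{comp} and \eqref{stab},
\[
\frac{\Lambda_p[\Omega]}{\Lambda_p[P]}\geq\frac{\cP(\Omega)}{\cP(P)}\Big(\frac{\cP(\Omega)}{\omega_n^2}\Big)^{\theta-1}\geq(1+c_0\delta)\Big(\frac{\cP(P)}{\omega_n^2}\Big)^{\theta-1}.
\]
The last factor tends to $1$ as $p\to\infty$, independently of $\Omega$. As $\delta>\delta_1$, we get \eqref{goal} for $p\geq p_0(n)$.
\end{proof}

In the rest of the paper, $n=3$. Up to linear maps, the only Hanner polytopes are then the cube $Q=(-1,1)^3$ and the octahedron $O=Q^\circ$. Their volumes are $8$ and $4/3$. We must show that $\Lambda_p[Q]<\Lambda_p[O]$ for large $p$.

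\begin{lem}[Lower bound for the octahedron]\label{oct}
For all $p\geq0$, we have $\Lambda_p[O]\geq\frac{32}3\Big(\frac{4q^3}{3e^3}\Big)^{4/q}$.
\end{lem}

\begin{proof}
Let $w\in\cC(O)$ be normalized by $\int_O|w|^q\,dx=(e/q)^3$. Put $\phi(x)=q+qw(x/q)$ on $q\overline O$ and $\phi=\infty$ elsewhere. Then $\phi^*=q(w^*-1)$. Since $|w|\leq e^{|w|-1}$, we have $Z:=\int e^{-\phi}\,dx\geq e^3$.

We next use a case of the tangent form of Pr\'ekopa's inequality \cite{CK}, and include its proof. Let $\phi_0(x)=\sum_{i=1}^3 2\log(2\cosh(x_i/2))$. Then $e^{-\phi_0}$ is a probability density, $\int\phi_0e^{-\phi_0}\,dx=6$, and $D\phi_0$ pushes $e^{-\phi_0}\,dx$ forward to the uniform probability measure on $Q$. Let $T$ be the Brenier map from $e^{-\phi_0}$ to $e^{-\phi}/Z$, which is bounded. Integrating by parts and using $\tr DT-\log\det DT\geq3$, we obtain
\begin{align*}
\fint_Q\phi^*\,dy&\geq\int\big(T\cdot D\phi_0-\phi(T)\big)e^{-\phi_0}\,dx\\
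&\geq\int\big(\tr DT-\log\det DT-\phi_0+\log Z\big)e^{-\phi_0}\,dx\geq\log Z-3\geq0 .
\end{align*}
Thus $\fint_Qw^*\,dy\geq1$. Since $\fint_Qh_O\,dy=3/4$, formula \eqref{energy} gives $I[w]\geq8$. Hence $\lambda_p[O]\geq8(q/e)^{12/q}$, and the lemma follows.
\end{proof}

For the upper bound on the cube, we need a test function. We use a multiple of the standard potential of toric geometry on the polytope $O$.

\begin{lem}[A test function]\label{test}
There is a convex Lipschitz function $\psi$ on $\R^3$ such that $\int_O\psi\,dy\leq0$ and $\int e^{-\psi^*}dx>6e^3$.
\end{lem}

\begin{proof}
Let $t_k=b_k\cdot y$, where $b_1,\dots,b_4$ are $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. Then $O=\{|t_k|<1\text{ for all }k\}$ and $\sum_kt_k^2=4|y|^2$. Set
\[
\psi_0=\frac67\sum_{k=1}^4\big[(1+t_k)\log(1+t_k)+(1-t_k)\log(1-t_k)\big]-C_0\quad\text{on }\overline O,
\]
where $C_0$ is chosen so that $\int_O\psi_0\,dy=0$. Put $\psi_0=\infty$ outside $\overline O$. Any three of the $b_k$ have determinant $\pm4$, so the Cauchy--Binet formula gives
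\[
\det D^2\psi_0=64\Big(\frac{12}7\Big)^3\frac{1-|y|^2}{\prod_k(1-t_k^2)}.
\]
Under the uniform probability measure on $O$, each $t_k$ has density $\frac3{16}(3-t^2)$ on $(-1,1)$. Therefore
\[
\fint_Ot_k\log\frac{1+t_k}{1-t_k}=\frac78,\qquad\fint_O\log(1-t_k^2)=2\log2-\frac{23}{12}.
\]
In particular, $\fint_Oy\cdot D\psi_0=3$. Let $S=-\fint_O\log(1-|y|^2)\,dy$. The substitution $x=D\psi_0(y)$ and Jensen's inequality give
\[
\log\int e^{-\psi_0^*}dx\geq\log|O|+\fint_O\big(\psi_0-y\cdot D\psi_0+\log\det D^2\psi_0\big)=\frac{14}3+3\log\frac{12}7-\log3-S .
\]
The right side exceeds $\log(6e^3)$ provided that
\begin{equation}\label{num}
S<\frac53+3\log\frac{12}7-\log18=0.3932\ldots .
\end{equation}

Let $A_k$ and $E_k$ be the averages of $|y|^{2k}$ over a facet and over an edge of $O$, respectively. Expanding the logarithm, we get
\[
S=\sum_{k\geq1}\frac{3A_k}{k(2k+3)}.
\]
The centers of the facets and of the edges have $|y|^2=1/3$ and $|y|^2=1/2$. Apply the divergence theorem on a facet and on an edge to the field $(y-c)|y|^{2k}$, where $c$ is the center. This gives
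\[
(k+1)A_k=\tfrac k3A_{k-1}+E_k,\qquad(2k+1)E_k=kE_{k-1}+1,\qquad A_0=E_0=1 .
\]
Hence
\[
A_1=\tfrac12,\quad A_2=\tfrac4{15},\quad A_3=\tfrac{16}{105},\quad A_4=\tfrac7{75},\quad A_5<0.0611,\quad A_6<0.0424,\quad A_7<0.0309 .
\]
The first six terms of the series for $S$ add up to less than $0.3847$. Since $A_k$ decreases and $k(2k+3)\geq2k(k+1)$, the remaining terms add up to at most $3A_7/14<0.0067$. So $S<0.3914$, which proves \eqref{num}.

Finally, let $\psi(y)=\max_{|x|\leq L}(x\cdot y-\psi_0^*(x))$. Then $\psi$ is convex and Lipschitz, $\psi\leq\psi_0$, and $\psi^*=\psi_0^*$ on $B_L$. For large $L$, it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}(iii)]
Let $\psi$ be given by Lemma \ref{test}, and let $Z=\int e^{-\psi^*}dx>6e^3$. For large $q$, define
\[
\Psi=\max\{h_Q,\ 1+\psi/q\},\qquad w=\Psi^*\quad\text{on }\overline Q .
\]
The function $\Psi$ is convex, $\Psi\geq h_Q$, and $\Psi=h_Q$ outside a ball that does not depend on $q$. Hence $w\in\cC(Q)$ and $w^*=\Psi$. The set $\{1+\psi/q>h_Q\}$ differs from $O$ only within a layer of width at most $C/q$, where $|1+\psi/q-h_Q|\leq C/q$. So \eqref{energy} gives
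\[
I[w]\leq4\int_O\Big(1-h_Q+\frac\psi q\Big)dy+\frac C{q^2}\leq\frac43+\frac C{q^2}.
\]
On the other hand, $w(x)\leq-1+\psi^*(qx)/q$, and $\psi^*$ has bounded domain. By Fatou's lemma,
\[
\liminf_{q\to\infty}q^3\int_Q|w|^q\,dx\geq\liminf_{q\to\infty}\int\Big(1-\frac{\psi^*}q\Big)_+^q\,dx\geq Z .
\]
It follows that
\[
\Lambda_p[Q]\leq\frac{32}3\Big(\frac{8q^3}{Z}(1+o(1))\Big)^{4/q}\qquad\text{as }p\to\infty .
\]
Since $8/Z<4/(3e^3)$, Lemma \ref{oct} shows that $\Lambda_p[Q]<\Lambda_p[O]$ for large $p$. Together with part (ii), this proves part (iii), after increasing $p_0(3)$.
\end{proof}

\end{document}
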